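\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Index one hypersurfaces with large Betti numbers]{A short construction of index one minimal hypersurfaces with large Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maximo, Reiser and Semola proved that, in every dimension $n+1\geq4$, closed manifolds of positive Ricci curvature can contain embedded two-sided minimal hypersurfaces of index one with arbitrarily large first Betti number. We give a short proof of their theorem in its general form. The metric is given by one formula with one small parameter, and its Ricci curvature and the index are checked directly. No surgery theorem or deformation theorem for Ricci curvature is used.
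\end{abstract}

\maketitle

\section{Introduction}

Min-max theory produces minimal hypersurfaces with controlled Morse index \cite{MN16}, so one would like to know what the index says about the topology. In a closed $3$-manifold of positive Ricci curvature, the genus of a closed two-sided minimal surface of index one is universally bounded \cite{Yau87}; see also \cite{Ros06} and the recent paper \cite{Can26}. In higher dimensions the index bounds the first Betti number $b_1$ in many particular ambient spaces \cite{ACS18}. It was conjectured that, under positive Ricci curvature, index one forces a bound on $b_1$ depending only on the dimension (cf.\ \cite[Section 8]{Nev14}). D.~Maximo, P.~Reiser and D.~Semola disproved this.

\begin{maintheorem}[\cite{MRS}]\label{T:betti}
For every $n\geq3$ there are closed Riemannian $(n+1)$-manifolds $(X_k,g_k)$, $k\geq1$, with $\Ric>0$, containing closed, embedded, two-sided minimal hypersurfaces $N_k$ of index one with $b_1(N_k)\to\infty$.
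\end{maintheorem}

They deduce it from a more precise statement. For a closed connected manifold $M^n$, let $M^\circ$ be the complement of an open disc. Then $M\#(-M)$ is the double of $M^\circ$, and the \emph{suspension} of $M$ is
\[
\Sigma_0M=(M^\circ\times S^1)\cup_{S^{n-1}\times S^1}(S^{n-1}\times D^2).
\]

\begin{maintheorem}[\cite{MRS}]\label{T:main}
Let $(M^n,g)$ be closed and connected, with $n\geq3$ and $\Ric^g>0$, and let $\ell\geq0$. Then $\Sigma_0M\#_\ell(S^2\times S^{n-1})$ has a metric of positive Ricci curvature in which it contains an embedded, two-sided, totally geodesic hypersurface of index one diffeomorphic to $M\#(-M)\#_\ell(S^1\times S^{n-1})$.
\end{maintheorem}

For $M=S^n$ the hypersurface has $b_1=\ell$, so Theorem~\ref{T:betti} follows. The purpose of this note is to give a simpler proof of Theorem~\ref{T:main}.

The proof in \cite{MRS}, which is the only earlier one we know of, changes the metric four times. First $g$ is made round near $\ell+1$ points, by a deformation theorem of Wraith \cite{Wr02}. Next the surgery of Sha and Yang \cite{SY91} is performed on $M\times S^1$; this involves an ODE and two smoothings, during which the scalar curvature of the hypersurface has to stay positive. Then $\Ric\geq0$ is improved to $\Ric>0$ by an equivariant version of Ehrlich's theorem \cite{Eh76}, proved in an appendix. Finally, Wraith's theorem is used again to make the normal Ricci curvature a small constant.

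We replace these four steps by one formula. Let $r$ be the distance to a set $P\subset M$ of $\ell+1$ points, and let $G$ be a strictly subharmonic function on $M\setminus P$ that equals $r^{2-n}$ near $P$. Our metric is the completion of
\begin{equation}\label{E:metric}
\bar g=g+\chi(r)\Big(\frac1F-1\Big)dr^2+\rho^2F\,d\theta^2,
\qquad F=(1-\eps)(1-\eps^{n-2}G),
\end{equation}
on $\{r>\eps\}\times S^1$. Here $\chi$ is a fixed cutoff, and the constant $\rho$ is chosen so that the circles close up smoothly at $r=\eps$. The hypersurface is the closure of $\{\theta=0\}\cup\{\theta=\pi\}$. Every small $\eps>0$ works, for two reasons.
\begin{itemize}
\item[(i)] Near $P$ the Ricci tensor of $\bar g$ differs from that of $g$ by terms whose coefficients are \emph{linear} in $1-F$ and its derivatives, for any $g$. So $g$ need not be round there, and strict positivity can be read off.
\item[(ii)] Rotation in $\theta$ gives a Jacobi field that is positive on one half of the hypersurface, so no odd function has negative second variation. Even functions are controlled by the Poincar\'e inequality on a fixed domain of $M$. So the index is one without further deformation.
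\end{itemize}

Several ideas come from earlier work. Surgery on short circles in positive Ricci curvature is due to Sha and Yang \cite{SY91}; see also Anderson \cite{An92}, who uses the Riemannian Schwarzschild metric as a model. After a change of variable, the Sha--Yang neck used in \cite{MRS} is $F^{-1}dr^2+\rho^2F\,d\theta^2+r^2g_{S^{n-1}}$ with $F=\lambda^2(1-r^{-\alpha})$, $\lambda<1$ and $\alpha>n-2$. We use the Schwarzschild exponent $\alpha=n-2$, and the distance spheres of $g$ in place of round spheres. The linearity in (i) is analogous to a well-known property of Kerr--Schild metrics \cite{GG75}. The choice of hypersurface, and the aim of making its normal Ricci curvature small, are taken from \cite{MRS}. Splitting an index problem by a reflection and using Jacobi fields on the pieces is a classical method; see \cite{MR91,Ross92}, or \cite{KS26} for a recent application.

Section~\ref{S:prel} contains the curvature identity and the construction of $G$. Theorem~\ref{T:main} is proved in Section~\ref{S:proof}.

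\section{Preliminaries}\label{S:prel}

We use the convention $\Delta=\tr\Hess$. Consider a metric $g=dr^2+g_r$ on $I\times S$, where $I$ is an interval. Primes denote derivatives in $r$, and symmetric forms on $TS$ are identified with endomorphisms by means of $g_r$. Let $A=\frac12g_r^{-1}g_r'$ be the shape operator of the slices, and set
\[
H=\tr A=\Delta_gr,\qquad Q=\Ric^{g_r}-\Ric^g|_{TS}.
\]
The Riccati, Codazzi and Gauss equations (see \cite[Section 3.2]{Pe16}) give, for $v\in TS$,
\begin{equation}\label{E:slices}
\begin{gathered}
\Ric^g(\partial_r,\partial_r)=-H'-\tr A^2,\qquad
\Ric^g(\partial_r,v)=(\Div A-dH)(v),\\
Q=A'+HA,
\end{gathered}
\end{equation}
where the divergence is taken on the slice.

\begin{lemma}\label{L:ricci}
Let $F\colon I\to(0,\infty)$ be smooth, let $\rho>0$, and put $\gamma=F^{-1}dr^2+\rho^2F\,d\theta^2$. The metric $\bar g=\gamma+g_r$ on $I\times S^1\times S$ satisfies
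\[
\Ric^{\bar g}=\Ric^g-\tfrac12(\Delta_gF)\,\gamma+(1-F)Q-F'A.
\]
Here $\Ric^g$ is pulled back from $I\times S$, and the forms $Q$ and $A$ are extended by zero on $\partial_r$ and $\partial_\theta$.
\end{lemma}

\begin{proof}
Put $\varphi=\sqrt F$. The slices $S^1\times S$ are Riemannian products with unit normal $\partial_t=\varphi\,\partial_r$. Their shape operator $\bar A$ satisfies
\[
\bar A=\varphi'\oplus\varphi A,\qquad \tr\bar A=\varphi'+\varphi H,\qquad
\partial_t\bar A=\varphi\varphi''\oplus(\varphi\varphi'A+FA').
\]
Note that $\varphi\varphi''+(\varphi')^2+\varphi\varphi'H=\frac12(F''+HF')=\frac12\Delta_gF$. Let $\nu=\partial_\theta/(\rho\varphi)$ and $v\in TS$. Applying \eqref{E:slices} first to $\bar g$ and then to $g$, we find
\begin{align*}
\Ric^{\bar g}(\nu,\nu)&=-\varphi\varphi''-(\varphi'+\varphi H)\varphi'=-\tfrac12\Delta_gF,\\
\Ric^{\bar g}(\partial_t,\partial_t)&=-\tfrac12\Delta_gF-F(H'+\tr A^2)=-\tfrac12\Delta_gF+\Ric^g(\partial_t,\partial_t),\\
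\Ric^{\bar g}(\partial_t,v)&=\varphi\,(\Div A-dH)(v)=\Ric^g(\partial_t,v),\\
\Ric^{\bar g}|_{TS}&=\Ric^{g_r}-F(A'+HA)-F'A\\
&=\Ric^g|_{TS}+(1-F)Q-F'A.
\end{align*}
The mixed terms involving $\nu$ vanish, because $\theta\mapsto-\theta$ is an isometry.
\end{proof}

From now on $(M^n,g)$ and $\ell$ are as in Theorem~\ref{T:main}, $P\subset M$ is a set of $\ell+1$ points, and $r=d_g(\cdot,P)$. Near $P$ we have $g=dr^2+g_r$ in polar coordinates, where $S$ is a union of $\ell+1$ spheres. As $r\to0$ we have the standard expansions
\begin{equation}\label{E:AH}
A=\frac1r\Id+O(r),\qquad H=\frac{n-1}r-\frac r3\Ric^g(\partial_r,\partial_r)+O(r^2).
\end{equation}
By the Riccati equation $A'+A^2$ is bounded. Hence
\begin{equation}\label{E:Q}
Q=HA-A^2+O(1)=\frac{n-2}{r^2}\Id+O(1),\qquad Q-\frac{n-2}rA=O(1).
\end{equation}
Moreover,
\begin{equation}\label{E:Lap}
\Delta_gr^{2-n}=\frac{n-2}{r^{n-1}}\Big(\frac{n-1}r-H\Big)
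=\frac{n-2}{3r^{n-2}}\big(\Ric^g(\partial_r,\partial_r)+O(r)\big),
\end{equation}
which is positive for small $r$.

\begin{lemma}\label{L:G}
There is $G\in C^\infty(M\setminus P)$ with $\Delta_gG>0$ everywhere and $G=r^{2-n}$ near $P$.
\end{lemma}

\begin{proof}
Choose $a>0$ such that $r$ is smooth and $\Delta_gr^{2-n}>0$ on $\{0<r<3a\}$. Let $\Phi\colon\R\to\R$ be smooth, convex and non-decreasing, constant on $(-\infty,(2a)^{2-n}]$ and equal to the identity on $[a^{2-n},\infty)$. Then $G_0=\Phi(r^{2-n})$ is smooth and subharmonic on $M\setminus P$, and $G_0=r^{2-n}$ for $r\leq a$.

Solve $\Delta_g\psi=\eta$ on $M$, where $\eta$ is a smooth function of integral zero that equals $1$ on $\{r\geq a\}$. After multiplying $\psi$ by a cutoff, we may assume that $\psi=0$ near $P$, while still $\Delta_g\psi=1$ on $\{r\geq a\}$. For any $\tau>0$, the function $G=G_0+\tau\psi$ has $\Delta_gG>0$ outside the compact set $\{r\leq a\}\cap\operatorname{supp}\psi$. On that set $\Delta_gG_0>0$, so it suffices to take $\tau$ small.
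\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Fix $G$ as in Lemma~\ref{L:G}. By \eqref{E:AH}--\eqref{E:Lap} we can fix $R>0$ such that on $\{0<r\leq2R\}$ polar coordinates are defined, $G=r^{2-n}$, and
\begin{equation}\label{E:R}
H>0,\qquad \Delta_gG\leq Cr^{2-n},\qquad Q\geq\frac1r\Big\|Q-\frac{n-2}rA\Big\|\,\Id,
\end{equation}
where $\|\cdot\|$ is the operator norm. Fix a smooth $\chi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,R]$ and has support in $[0,2R)$. The set $K=\{r\geq R\}$ is a compact connected manifold with boundary. None of these choices depends on the parameter $\eps$. Below, $0<\eps<\min\{R,\frac12\}$ is sufficiently small, and $C$ denotes constants independent of $\eps$.

Define $F$ on $M\setminus P$ as in \eqref{E:metric}. Then $F\to1$ smoothly on $K$ as $\eps\to0$, and
\begin{equation}\label{E:F}
F=(1-\eps)\big(1-(\eps/r)^{n-2}\big)\quad\text{for }r\leq2R.
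\end{equation}
Thus $0$ is a regular value of $F$, and $\{F\geq0\}$ is the set $B=\{r\geq\eps\}$. It follows that
\[
X=\{(x,z)\in(M\setminus P)\times\CC:|z|^2=F(x)\},\qquad N=X\cap\{\operatorname{Im}z=0\}
\]
are closed manifolds. The hypersurface $N$ is a regular level set of $\operatorname{Im}z$ on $X$, so it is embedded and two-sided.

\begin{lemma}\label{L:top}
There are diffeomorphisms
\[
X\cong\Sigma_0M\#_\ell(S^2\times S^{n-1}),\qquad N\cong M\#(-M)\#_\ell(S^1\times S^{n-1}).
\]
\end{lemma}

\begin{proof}
The part of $X$ over $K$ is $K\times S^1$. Since $F'>0$ on $[\eps,R]$, the part over $\{\eps\leq r\leq R\}$ is $S\times D^2$, with $z$ as coordinate on the disc. So $X\cong\partial(K\times D^2)$, and likewise $N\cong\partial(K\times D^1)$. Now $K$ is $M^\circ$ with $\ell$ more discs removed, that is, the boundary connected sum of $M^\circ$ with $\ell$ copies of $D^1\times S^{n-1}$. Therefore
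\[
\partial(K\times D^k)\cong\partial(M^\circ\times D^k)\#_\ell(S^k\times S^{n-1}).
\]
Take $k=2$ and $k=1$.
\end{proof}

Writing $z=\sqrt F e^{i\theta}$, we identify $X\cap\{z\neq0\}$ with $\{r>\eps\}\times S^1$. On this set we consider the metric \eqref{E:metric}, that is,
\[
\bar g=h+\rho^2F\,d\theta^2,\qquad h=g+\chi(r)(F^{-1}-1)\,dr^2,\qquad\rho=\frac2{F'(\eps)}.
\]
It is a warped product. With $\varphi=\sqrt F$ and $\nu=\partial_\theta/(\rho\varphi)$, its Ricci tensor has no mixed terms and is given by
\begin{equation}\label{E:warped}
\Ric^{\bar g}|_{TB}=\Ric^h-\frac{\Hess_h\varphi}\varphi,\qquad
V:=\Ric^{\bar g}(\nu,\nu)=-\frac{\Delta_h\varphi}\varphi.
\end{equation}

\begin{proposition}\label{P:ricci}
For small $\eps$, the metric $\bar g$ extends to a smooth metric of positive Ricci curvature on $X$. Moreover, $V\leq C\eps/r$.
\end{proposition}

\begin{proof}
\emph{Smoothness.} Put $s=|z|$. Near $\{z=0\}$ the equation $F(r)=s^2$ defines $r$ as a smooth function of $s^2$. By the choice of $\rho$ we can write $4/F'(r)^2=\rho^2+s^2b(s^2)$ with $b$ smooth. Hence
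\[
\bar g=\frac{4\,ds^2}{F'(r)^2}+\rho^2s^2d\theta^2+g_r=\rho^2|dz|^2+b(s^2)(s\,ds)^2+g_r.
\]
Since $s\,ds=\frac12d|z|^2$, this is smooth and positive definite across $\{z=0\}$.

\emph{The region $r\geq R$.} On the fixed compact set $K$ we have $h\to g$ and $\varphi\to1$ smoothly as $\eps\to0$. By \eqref{E:warped}, $\Ric^{\bar g}|_{TB}\to\Ric^g>0$ and
\[
\eps^{2-n}V=\eps^{2-n}\Big(-\frac{\Delta_hF}{2F}+\frac{|dF|_h^2}{4F^2}\Big)\longrightarrow\frac12\Delta_gG>0,
\]
both uniformly on $K$. So $\Ric^{\bar g}>0$ and $V\leq C\eps^{n-2}\leq C\eps/r$ in this region.

\emph{The region $\eps<r\leq R$.} Here $\bar g=\gamma+g_r$ as in Lemma~\ref{L:ricci}. Put $w=(\eps/r)^{n-2}$, so that $w\leq\eps/r$. By that lemma and \eqref{E:R},
\begin{equation}\label{E:V}
V=-\tfrac12\Delta_gF=\tfrac12(1-\eps)\eps^{n-2}\Delta_gG\leq Cw\leq C\eps/r.
\end{equation}
By \eqref{E:F} we have $1-F=\eps+(1-\eps)w$ and $F'=(1-\eps)(n-2)w/r$. The last inequality in \eqref{E:R} therefore gives
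\[
(1-F)Q-F'A=\eps Q+(1-\eps)w\Big(Q-\frac{n-2}rA\Big)\geq0.
\]
Choose $\kappa>0$ with $\Ric^g\geq\kappa g$. Then Lemma~\ref{L:ricci} yields
\[
\Ric^{\bar g}\geq\kappa g_r+V\gamma\geq\min\{\kappa,V\}\,\bar g.
\]
Since $\Delta_gG>0$ on the compact set $\{\eps\leq r\leq R\}$, \eqref{E:V} shows that $V$ has a positive lower bound in this region for each fixed $\eps$. By continuity, $\Ric^{\bar g}>0$ also along $\{z=0\}$.
\end{proof}

The normal Ricci curvature $V$ is not uniformly small near $r=\eps$. The next lemma shows that it is small in the sense needed for the index.

\begin{lemma}\label{L:poincare}
Every smooth function $f$ on $\{r>\eps\}$ with $\int_Kf\,dv_g=0$ satisfies
\[
\int_BVf^2\,dv_h\leq C\sqrt\eps\int_B|df|_h^2\,dv_h.
\]
\end{lemma}

\begin{proof}
Let $E=\int_B|df|_h^2\,dv_h$. The Poincar\'e and trace inequalities on $(K,g)$, together with $h\to g$ on $K$, give
\begin{equation}\label{E:K}
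\int_Kf^2\,dv_h+\int_{\partial K}f^2\,dv_{g_R}\leq CE.
\end{equation}
In particular $\int_KVf^2\,dv_h\leq C\eps E$.

On $B\setminus K$ write $h=dt^2+g_r$, where $t=\int_\eps^rF^{-1/2}dr$, and let $T$ be the value of $t$ at $r=R$. By \eqref{E:F} we have $F\geq(r-\eps)/(2r)$, so
\begin{equation}\label{E:length}
T\leq\int_\eps^R\frac{\sqrt{2R}\,dr}{\sqrt{r-\eps}}\leq3R,\qquad
\int_0^T\frac\eps r\,dt\leq\int_\eps^R\frac{\sqrt{2\eps}\,dr}{\sqrt{r-\eps}}\leq3\sqrt{\eps R}.
\end{equation}
Along each radial segment, the Cauchy--Schwarz inequality gives
\[
f(t)^2\leq2f(T)^2+2T\int_t^T(\partial_\tau f)^2\,d\tau.
\]
Integrate this over $S$ against $dv_{g_{r(t)}}$. Since $H>0$, the measures $dv_{g_r}$ increase with $r$, so \eqref{E:K} and \eqref{E:length} give
\[
\int_Sf(t,\cdot)^2\,dv_{g_{r(t)}}\leq2\int_{\partial K}f^2\,dv_{g_R}+2TE\leq CE
\]
for every $t\in(0,T]$. Using $V\leq C\eps/r$ and \eqref{E:length}, we conclude that
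\[
\int_{B\setminus K}Vf^2\,dv_h\leq CE\int_0^T\frac\eps r\,dt\leq C\sqrt\eps\,E.\qedhere
\]
\end{proof}

\begin{proof}[End of proof of Theorem \ref{T:main}]
Fix $\eps$ so small that Proposition~\ref{P:ricci} holds and $C\sqrt\eps<1$ in Lemma~\ref{L:poincare}. The hypersurface $N$ is the fixed point set of the isometry $(x,z)\mapsto(x,\bar z)$, so it is totally geodesic. In view of Lemma~\ref{L:top}, it remains to show that its second variation form
\[
\mathcal I(f)=\int_N|\nabla f|^2-Vf^2
\]
has index one. Here $V$ is the Ricci curvature in the normal direction, a smooth positive function on $N$. Since $\mathcal I(1)<0$, the index is at least one.

The isometry $\sigma(x,z)=(x,-z)$ of $X$ exchanges the two connected halves $N^\pm=N\cap\{\pm z\geq0\}$ of $N$. The interior of each half is isometric to $(\{r>\eps\},h)$. Split $f\in C^\infty(N)$ into its even and odd parts under $\sigma$. Since $\mathcal I$ is $\sigma$-invariant,
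\[
\mathcal I(f)=\mathcal I(f_{\rm even})+\mathcal I(f_{\rm odd}).
\]

On $N^+$ the smooth function $z=\varphi$ is positive in the interior and vanishes on the boundary. By \eqref{E:warped} it solves $\Delta_h\varphi+V\varphi=0$. Hence it is the first Dirichlet eigenfunction of $-\Delta_h-V$ on $N^+$, with eigenvalue $0$. As $f_{\rm odd}$ vanishes on $\partial N^+$, we get $\mathcal I(f_{\rm odd})\geq0$.

Regard $f_{\rm even}$ as a function on $B$. By Lemma~\ref{L:poincare}, $\mathcal I(f_{\rm even})\geq0$ whenever $\int_Kf_{\rm even}\,dv_g=0$. So $\mathcal I\geq0$ on a subspace of codimension one in $C^\infty(N)$, and the index is exactly one.
\end{proof}

\begin{remark}
The hypersurfaces constructed in \cite{MRS} have no non-trivial Jacobi fields, whereas ours has the Jacobi field $z$. To remove it, replace $\bar g$ by $e^{2\tau y^2}\bar g$, where $y=\operatorname{Im}z$ and $\tau>0$ is small. The Ricci curvature stays positive, and $N$ stays totally geodesic with the same induced metric. The normal Ricci curvature decreases by $2n\tau|\nabla y|^2>0$. Thus all eigenvalues of $\mathcal I$ increase strictly while the first stays negative, and $N$ becomes non-degenerate of index one.
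\end{remark}

\end{document}
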